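\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\scrA{{\mathcal A}}
\def\scrB{{\mathcal B}}
\def\scrC{{\mathcal C}}
\def\scrE{{\mathcal E}}
\def\scrH{{\mathcal H}}
\def\scrK{{\mathcal K}}
\def\scrN{{\mathcal N}}
\def\scrW{{\mathcal W}}
\def\scrX{{\mathcal X}}
\def\SL{\operatorname{SL}}
\def\diag{\operatorname{diag}}
\def\vol{\operatorname{vol}}
\def\trans{\,^\mathrm{t}\!}

\title[A short proof of an extreme value law]{A short proof of the extreme value law for unipotent actions on the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
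This note gives a short proof of the extreme value law of Marklof, Str\"ombergsson and Yu for rank-$k$ unipotent actions on the space of $n$-dimensional lattices, including both tail estimates. The main task is to estimate the probability that a random lattice misses a large product of a cone and a cube. We bound it from below by an explicit family of lattices near $\ZZ^n$, and from above by a recursion which follows from the classical transference inequality without any division into cases.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secIntro}

Let $n=k+m+1$ with $k\geq1$ and $m\geq0$, and put $G=\SL(n,\RR)$, $\Gamma=\SL(n,\ZZ)$ and $\scrX=\Gamma\backslash G$. We identify $\Gamma g\in\scrX$ with the lattice $\Lambda=\ZZ^ng$, and denote the invariant probability measure on $\scrX$ by $\mu$. Vectors are rows, written $y=(y',y'',y_n)\in\RR^k\times\RR^m\times\RR$. The group $\RR^k$ acts on $\scrX$ by
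\begin{equation}
h_s(\Lambda)=\Lambda U(s),\qquad\text{where}\quad yU(s)=(y'-y_ns,\,y'',\,y_n).
\end{equation}

Take any norms $|\cdot|$ on $\RR^k$ and $\|\cdot\|$ on $\RR^n$. The height of a lattice in the cusp is measured by
\begin{equation}
\alpha(\Lambda)=\max_{v\in\Lambda\setminus\{0\}}\|v\|^{-1}.
\end{equation}
We also need the projected unit ball $\Omega=\{(y'',y_n):\|y\|<1\}\subset\RR^{m+1}$, and the constant
\begin{equation}\label{kappa}
\kappa=\frac{\vol\{s\in\RR^k:|s|\leq1\}}{\zeta(n)}\int_{\Omega\cap\{y_n>0\}}y_n^k\,dy''\,dy_n .
\end{equation}
Since $\Omega$ is convex, projecting the closed unit ball instead gives the same $\kappa$.

Our purpose is to give a short proof of the following result of Marklof, Str\"ombergsson and Yu \cite[Theorem 1]{MSY}. For $k=1$ it refines the logarithm law of Athreya and Margulis \cite{AM} for the flow $h_s$.

\begin{thm}\label{mainthm}
There is a probability density $\eta$ on $\RR$ such that, for every Borel probability measure $\lambda$ on $\scrX$ absolutely continuous with respect to $\mu$ and every $Y\in\RR$,
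\begin{equation}\label{maineq}
\lim_{T\to\infty}\lambda\Bigl\{\Lambda\in\scrX:\sup_{|s|\leq T}\log\alpha(h_s(\Lambda))>Y+\frac kn\log T\Bigr\}=\int_Y^\infty\eta(t)\,dt .
\end{equation}
Its tails satisfy
\begin{equation}\label{righttail}
\int_Y^\infty\eta(t)\,dt=\kappa e^{-nY}+O(e^{-2nY})\qquad(Y\to\infty),
\end{equation}
\begin{equation}\label{lefttail}
\int_{-\infty}^Y\eta(t)\,dt\asymp e^{-\frac{n(n-1)}k|Y|}\cdot
\begin{cases}1&\text{if }k\geq2\\ |Y|^m&\text{if }k=1\end{cases}
\qquad(Y\to-\infty).
\end{equation}
\end{thm}

The first law of this kind is due to Kirsebom and Mallahi-Karai \cite{KM}, for $n=2$ and $\lambda=\mu$. Marklof and Pollicott \cite{MP} extended it to hyperbolic surfaces by means of a shrinking surface of section. The proof in \cite{MSY} follows the latter route, and on the way obtains hitting time and impact statistics which we do not reprove. For \eqref{maineq} we return, in Section \ref{secScaling}, to the rescaling argument of \cite{KM}; it is already remarked in \cite{MSY} that this extends to higher rank. The use of mixing to pass from $\mu$ to $\lambda$ is as in \cite{MP,MSY}, and the moment argument for \eqref{righttail} is essentially that of \cite[Section 7.1]{MSY}.

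The real difficulty is \eqref{lefttail}, which concerns the probability that a random lattice misses a large product of a $(k+1)$-dimensional cone and an $m$-dimensional cube. In \cite[Section 7.2]{MSY} both bounds are proved by induction on $m$. The induction rests on two estimates obtained by Str\"ombergsson through reduction theory \cite[Propositions 2.8 and 2.9]{Str}, and the upper bound requires a separate analysis of hyperplane sections for each of three regions of the sphere.

We use neither estimate from \cite{Str}. Our lower bound (Section \ref{secLower}) is the main new ingredient, and involves no induction. We show that a lattice near $\ZZ^n$ misses the set in question once $n-1$ products of matrix entries are $O(1/X)$, where $X\asymp e^{n|Y|/k}$. These conditions constrain disjoint sets of local coordinates. Each costs a factor $1/X$, except that for $k=1$ there are $m$ conditions which describe the area under a hyperbola and cost only $(\log X)/X$. This accounts for both the exponent and the factor $|Y|^m$ in \eqref{lefttail}. For the upper bound (Section \ref{secUpper}) we keep the idea, from \cite{Str,MSY}, of induction through hyperplane sections. The hyperplane now comes from the transference inequality, and a single inclusion covers all its positions.

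The classical results we quote are stated in Section \ref{secRandom}, and the proof of Theorem \ref{mainthm} is completed in Section \ref{secX}. Implied constants depend only on $n$ and the two norms.

\section{Random lattices}\label{secRandom}

By a \emph{random lattice of covolume $D$} in a Euclidean space $V$ we mean one distributed according to the unique $\SL(V)$-invariant probability measure on lattices of that covolume. By uniqueness, linear isomorphisms take random lattices to random lattices, and passing to the dual lattice $\Lambda^*$ preserves $\mu$. We write $\Lambda_{\rm prim}$ for the set of primitive vectors of $\Lambda$, and for a Borel set $\scrA\subset\RR^n$ we put
\[
\scrH(\scrA)=\{\Lambda\in\scrX:\Lambda_{\rm prim}\cap\scrA\neq\emptyset\}.
\]
We will use three classical facts.

\smallskip
\noindent\emph{Mixing} \cite{HM}. For Borel sets $\scrE,\scrE'\subset\scrX$ we have $\mu(\scrE g\cap\scrE')\to\mu(\scrE)\mu(\scrE')$ as $g\to\infty$ in $G$. If $\lambda$ is an absolutely continuous probability measure, then approximating its density in $L^1$ by simple functions gives
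\begin{equation}\label{mixing}
\lambda(\scrE g)\to\mu(\scrE)\qquad(g\to\infty).
\end{equation}

\smallskip
\noindent\emph{Mean values} \cite{Siegel,Rogers}. By Siegel's formula,
\begin{equation}\label{siegel}
\mu(\scrH(\scrA))\leq\int_\scrX\#(\Lambda_{\rm prim}\cap\scrA)\,d\mu(\Lambda)=\frac{\vol(\scrA)}{\zeta(n)}.
\end{equation}
By Rogers' formula, for $n\geq3$ the mean number of ordered, linearly independent pairs of vectors in $\Lambda\cap\scrA$ is $\vol(\scrA)^2$.

\smallskip
\noindent\emph{Transference} \cite{Ban}. If a lattice in $\RR^n$, of any covolume, misses an open Euclidean ball of radius $\rho$, then its dual contains a non-zero vector of Euclidean length at most $n/(2\rho)$. (Any constant depending on $n$ would serve in place of $n/2$.)

\smallskip
The following form of Siegel's formula is also standard; cf.\ \cite[Section 7]{MS10}. Recall that if $\Lambda\in\scrX$ and $\xi\in\Lambda^*_{\rm prim}$, then $\Lambda\cap\xi^\perp$ is a lattice of covolume $\|\xi\|_2$ in $\xi^\perp$.

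\begin{lem}\label{lemSiegel}
For $\xi\in\RR^n\setminus\{0\}$, let $\mu_\xi$ be the law of a random lattice $\Delta$ of covolume $\|\xi\|_2$ in $\xi^\perp$. Then, for every Borel function $f\geq0$ on the space of such pairs $(\xi,\Delta)$,
\begin{equation}
\int_\scrX\sum_{\xi\in\Lambda^*_{\rm prim}}f(\xi,\Lambda\cap\xi^\perp)\,d\mu(\Lambda)
=\frac1{\zeta(n)}\int_{\RR^n}\int f(\xi,\Delta)\,d\mu_\xi(\Delta)\,d\xi .
\end{equation}
\end{lem}

\begin{proof}
The action $(\xi,\Delta)\mapsto(\xi\trans g^{-1},\Delta g)$ of $G$ on pairs is transitive, because a suitably oriented basis of $\Delta$, followed by any $v$ with $v\cdot\xi=1$, forms the rows of an element of $G$. Both sides define invariant measures on this homogeneous space. By \eqref{siegel} they agree on functions of $\xi$ alone. They are therefore locally finite, hence proportional, and hence equal.
\end{proof}

\section{Rescaling the cuspidal neighbourhood}\label{secScaling}

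Consider the bounded open sets
\begin{equation}
\scrK=\{y\in\RR^n:|y'|<|y_n|,\ (y'',y_n)\in\Omega\},\qquad \scrC=\scrK\cap\{y_n>0\}.
\end{equation}
We have $\scrK=\scrC\cup(-\scrC)$ and $t\scrC\subset\scrC$ for $0<t\leq1$, and integration over $y'$ gives $\vol(\scrC)=\zeta(n)\kappa$. For $R>0$ define
\begin{equation}\label{Fdef}
F(R)=\mu(\scrH(R\scrK))=\mu(\scrH(R\scrC))=\mu\{\Lambda\in\scrX:\Lambda\cap R\scrC\neq\emptyset\}.
\end{equation}

\begin{prop}\label{propLimit}
For $\lambda$ and $Y$ as in Theorem \ref{mainthm}, the limit in \eqref{maineq} exists and equals $F(e^{-Y})$.
\end{prop}

\begin{proof}
Put $R=e^{-Y}$ and $D_T=\diag(T^{-(m+1)/n}1_k,\,T^{k/n}1_{m+1})\in G$. A lattice $\Lambda$ belongs to the set in \eqref{maineq} if and only if $\|T^{k/n}vU(Ts)\|<R$ for some $v\in\Lambda_{\rm prim}$ and $|s|\leq1$. In terms of $y=vD_T$,
\[
T^{k/n}vU(Ts)=\bigl(T(y'-y_ns),\,y'',\,y_n\bigr).
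\]
The set in \eqref{maineq} is therefore $\scrH(R\scrK_T)D_T^{-1}$, where
\begin{equation}
\scrK_T=\bigl\{(y_ns+T^{-1}u,\,y'',\,y_n):|s|\leq1,\ \|(u,y'',y_n)\|<1\bigr\}.
\end{equation}

With $M=\sup\{|y'|:\|y\|<1\}$ we have
\begin{equation}\label{outer}
\scrK_T\subset\{y:|y'|\leq|y_n|+M/T,\ (y'',y_n)\in\overline\Omega\},
\end{equation}
and so $\vol(\scrK_T\setminus\scrK)\to0$. Conversely, given $y\in\scrK$, choose $u$ with $\|(u,y'',y_n)\|<1$. Then $s=(y'-u/T)/y_n$ satisfies $|s|<1$ for all large $T$, whence $y\in\scrK_T$. Thus $\vol(\scrK\setminus\scrK_T)\to0$ by dominated convergence.

By \eqref{siegel} and the invariance of $\mu$, the symmetric difference of $\scrH(R\scrK_T)D_T^{-1}$ and $\scrH(R\scrK)D_T^{-1}$ has $\mu$-measure tending to zero. By absolute continuity, its $\lambda$-measure tends to zero too. Finally, $\lambda(\scrH(R\scrK)D_T^{-1})\to F(R)$ by \eqref{mixing}.
\end{proof}

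\section{Tail estimates}\label{secTail}

The two cases in \eqref{lefttail} can be treated together by means of the increasing function
\begin{equation}\label{elldef}
\ell(X)=\int_1^Xu^{-k}\,du\asymp\begin{cases}1&\text{if }k\geq2\\ \log X&\text{if }k=1\end{cases}\qquad(X\geq2).
\end{equation}

\begin{thm}\label{thmTail}
The function $F$ satisfies
\begin{align}
F(R)&=\kappa R^n+O(R^{2n})&&(R\to0),\label{smallR}\\
1-F(R)&\asymp R^{-n(n-1)/k}\,\ell(R^{n/k})^m&&(R\to\infty).\label{largeR}
\end{align}
\end{thm}

\subsection{Small $R$}

Let $N(\Lambda)=\#(\Lambda_{\rm prim}\cap R\scrC)$. The indicator function of $\scrH(R\scrC)$ lies between $N-N(N-1)$ and $N$, and $N$ has mean $\kappa R^n$ by \eqref{siegel}. Distinct primitive vectors in the half space $\{y_n>0\}$ are linearly independent. So for $n\geq3$, Rogers' formula bounds the mean of $N(N-1)$ by $\vol(R\scrC)^2\ll R^{2n}$. For $n=2$ and small $R$ we have $N(N-1)=0$, since two independent vectors of $\Lambda$ span a parallelogram of area at least one. This proves \eqref{smallR}.

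\subsection{Large $R$}

We keep $k$ fixed and record the dependence on $m$. For $X,a,b>0$ define the wedge
\begin{equation}
\scrW_m(X,a,b)=\bigl\{y\in\RR^{k+m+1}:\|y'\|_\infty<Xy_n,\ \ 0<y_n<a,\ \ \|y''\|_\infty<b\bigr\},
\end{equation}
the last condition being void when $m=0$. Let $P_m(X)$ be the probability that a random lattice of covolume one misses $\scrW_m(X,1,1)$. Then a random lattice of covolume $D$ misses $\scrW_m(X,a,b)$ with probability
\begin{equation}\label{scaling}
P_m\bigl((a^{k+1}b^m/D)^{1/k}X\bigr).
\end{equation}
Indeed, the map $y\mapsto(\tau y',y''/b,y_n/a)$ with $\tau=(ab^m/D)^{1/k}$ has determinant $1/D$, and takes this wedge onto $\scrW_m(\tau aX,1,1)$.

There are constants $A>a>0$ with $\scrW_m(a,a,a)\subset\scrC\subset\scrW_m(A,A,A)$. Dilating by $R$ and using \eqref{Fdef} and \eqref{scaling}, we find
\[
P_m\bigl(A(AR)^{n/k}\bigr)\leq1-F(R)\leq P_m\bigl(a(aR)^{n/k}\bigr).
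\]
Since $k+m=n-1$, this reduces \eqref{largeR} to the following statement.

\begin{prop}\label{propWedge}
For $X\geq2$ we have $P_m(X)\asymp X^{-k-m}\,\ell(X)^m$.
\end{prop}

\subsection{The upper bound}\label{secUpper}

Suppose that $\Lambda\in\scrX$ misses $\scrW_m(X,1,1)$. Then the lattice $\Lambda\diag(X^{-1}1_k,1_{m+1})$ misses $\scrW_m(1,1,1)$, which contains the open Euclidean ball of radius $\frac14$ about $(0,0,\frac12)$. By transference, $\Lambda^*$ has a non-zero vector, and hence a primitive one, in the box
\[
\scrB=\{\xi\in\RR^n:\|\xi'\|_\infty\leq2n/X,\ \ \|\xi''\|_\infty\leq2n,\ \ |\xi_n|\leq2n\}.
\]
For such a vector $\xi$, the sublattice $\Lambda\cap\xi^\perp$ also misses the wedge. Lemma \ref{lemSiegel} thus gives
\begin{equation}\label{firstmoment}
P_m(X)\leq\int_\scrB\mu_\xi\{\Delta:\Delta\cap\scrW_m(X,1,1)=\emptyset\}\,d\xi .
\end{equation}
As $\vol(\scrB)\ll X^{-k}$, this settles the case $m=0$.

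Let $m\geq1$, and let $\xi\in\scrB$ with $w=\|\xi''\|_\infty>0$. Choose $k<j<n$ with $|\xi_j|=w$, and let $\pi:\xi^\perp\to\RR^{n-1}$ delete the $j$th coordinate. This isomorphism multiplies volumes by $w/\|\xi\|_2$, so $\pi(\Delta)$ is a random lattice of covolume $w$. With $\theta=1/(2n^2)$ we claim that
\begin{equation}\label{inclusion}
\pi^{-1}\bigl(\scrW_{m-1}(X,\theta w,\theta)\bigr)\subset\scrW_m(X,1,1).
\end{equation}
Indeed, a point $y$ of the left hand side has $\|y'\|_\infty<Xy_n$ and $0<y_n<\theta w<1$, while its coordinates $y_i$ with $k<i<n$, $i\neq j$, satisfy $|y_i|<\theta$. Hence $|\xi_iy_i|\leq2n\theta w=w/n$ for every $i\neq j$. The equation $\xi\cdot y=0$ now forces $|y_j|<1$, as required.

By \eqref{inclusion} and \eqref{scaling}, the integrand in \eqref{firstmoment} is at most $P_{m-1}(\beta wX)$, where $\beta=\theta^{(k+m)/k}\leq1/(2n)$. Integrating over $\scrB$ and substituting $u=\beta wX$, we obtain
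\begin{equation}\label{recursion}
P_m(X)\ll X^{-k}\int_0^{2n}P_{m-1}(\beta wX)\,w^{m-1}\,dw\ll X^{-k-m}\int_0^XP_{m-1}(u)\,u^{m-1}\,du .
\end{equation}
We use $P_{m-1}(u)\leq1$ for $u\leq2$, and the induction hypothesis for $u\geq2$. The last integral is then
\[
\ll1+\ell(X)^{m-1}\int_2^Xu^{-k}\,du\ll\ell(X)^m,
\]
which proves the upper bound in Proposition \ref{propWedge}.

\subsection{The lower bound}\label{secLower}

For $g\in G$ and $1\leq i\leq n$, put
\begin{equation}
p_i=g_{in}\in\RR,\qquad q_i=\bigl((g^{-1})_{1i},\ldots,(g^{-1})_{ki}\bigr)\in\RR^k .
\end{equation}
The diagonal entries of $gU(s)g^{-1}$ are $1-p_i\,(s\cdot q_i)$. The next lemma says, in effect, that a lattice misses a wedge if these entries stay close to $1$ for $\|s\|_\infty\leq X$.

\begin{lem}\label{lemAvoid}
Let $b=1/(4n)$. Suppose that all entries of $g^{-1}$ lie in $[-2,2]$, and that
\begin{equation}\label{products}
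|p_i|\,\|q_i\|_1\leq b/X\qquad(1\leq i\leq n-1).
\end{equation}
Then $\ZZ^ng$ misses $\scrW_m(X,b,b)$.
\end{lem}

\begin{proof}
The last column of $g^{-1}g=1_n$ gives $\sum_{i=1}^np_iq_i=0$. Hence
\[
\sum_{i=1}^n|p_i|\,\|q_i\|_1\leq2\sum_{i=1}^{n-1}|p_i|\,\|q_i\|_1<\frac1{2X}.
\]
Suppose that $y=zg$ lies in the wedge, with $z\in\ZZ^n$. From $z=yg^{-1}$ we get $|z_i-y'\cdot q_i|\leq2(m+1)b\leq\frac12$. Since $z_i$ is an integer, it follows that
\[
|z_i|\leq2\,|y'\cdot q_i|\leq2Xy_n\|q_i\|_1 .
\]
As $y_n>0$, we arrive at the contradiction
\[
y_n=\sum_{i=1}^nz_ip_i\leq2Xy_n\sum_{i=1}^n|p_i|\,\|q_i\|_1<y_n .\qedhere
\]
\end{proof}

It remains to measure a set of such $g$. The functions $p_1,\ldots,p_{n-1}$ and the components of $q_{k+1},\ldots,q_{n-1}$ vanish at the identity. Their differentials there send a traceless matrix $Z$ to
\[
Z_{in}\quad(i<n),\qquad -Z_{ji}\quad(j\leq k<i<n).
\]
These are distinct off-diagonal entries, so the differentials are linearly independent. Our functions are therefore among the coordinates of a chart which maps a neighbourhood $\scrN$ of the identity onto a cube $(-r,r)^{n^2-1}$. Fix $r\leq b/(2n)$ so small that $\scrN$ injects into $\scrX$, that the entries of $g^{-1}$ lie in $[-2,2]$ for $g\in\scrN$, and that the density of $\mu$ in the chart is bounded away from zero.

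For $X\geq2$, consider those $g\in\scrN$ for which
\begin{equation}\label{family}
|p_i|<\frac rX\quad(i\leq k),\qquad\qquad \frac rX<p_i<r,\quad\|q_i\|_1<\frac{r^2}{Xp_i}\quad(k<i<n).
\end{equation}
They satisfy \eqref{products}; for $i\leq k$ this is because $\|q_i\|_1\leq2k$. The conditions for different $i$ involve different coordinates, and they keep these coordinates inside $(-r,r)$. So by \eqref{scaling}, Lemma \ref{lemAvoid} and Fubini's theorem,
\begin{equation}
P_m(b^{n/k}X)\gg X^{-k}\biggl(\int_{r/X}^r\Bigl(\frac{r^2}{Xp}\Bigr)^k\,dp\biggr)^m=X^{-k}\Bigl(\frac{r^{k+1}\ell(X)}X\Bigr)^m .
\end{equation}
Replacing $X$ by $b^{-n/k}X$ and recalling that $\ell$ is increasing, we obtain the lower bound. Proposition \ref{propWedge} and Theorem \ref{thmTail} are proved. \qed

\section{The extreme value law}\label{secX}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $0<R_1<R_2$ we have $R_1\scrC\subset R_2\scrC$, and so by \eqref{siegel},
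\[
0\leq F(R_2)-F(R_1)\leq\mu\bigl(\scrH(R_2\scrC\setminus R_1\scrC)\bigr)\leq\kappa\,(R_2^n-R_1^n).
\]
Thus $F$ is non-decreasing and locally Lipschitz. By Theorem \ref{thmTail} it tends to $0$ as $R\to0$ and to $1$ as $R\to\infty$. It follows that $\eta(t)=e^{-t}F'(e^{-t})$, defined almost everywhere, is a probability density with
\[
\int_Y^\infty\eta(t)\,dt=F(e^{-Y}).
\]
Now \eqref{maineq} is Proposition \ref{propLimit}. In view of \eqref{elldef}, the estimates \eqref{righttail} and \eqref{lefttail} are \eqref{smallR} and \eqref{largeR} with $R=e^{-Y}$.
\end{proof}

\begin{remark}
The argument also gives \eqref{maineq} for the admissible measures of \cite{MP,MSY}, that is, for those $\lambda$ whose images under $\Lambda\mapsto\Lambda D_T$ converge weakly to $\mu$. Let $\scrK_T^+$ be the compact set on the right of \eqref{outer}, and let $\scrK_T^-$ be the open set $\scrK\cap\scrK_T$. For $T\geq T_0$ we have $\scrK^-_{T_0}\subset\scrK_T\subset\scrK^+_{T_0}$. The first inclusion holds because $(y'-u/T)/y_n$ lies on the segment from $(y'-u/T_0)/y_n$ to $y'/y_n$. Since $\scrH(R\scrK^-_{T_0})$ is open and $\scrH(R\scrK^+_{T_0})$ is closed, weak convergence places every limit point of $\lambda(\scrH(R\scrK_T)D_T^{-1})$ between the $\mu$-measures of these two sets. By \eqref{siegel}, both measures tend to $F(R)$ as $T_0\to\infty$.
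\end{remark}

\end{document}
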